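\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{An upper bound theorem for random vertex samples of simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each vertex of a simple $d$-polytope with $n$ vertices is deleted independently with probability $q$, and $Q$ is the convex hull of those that remain. We show that the largest possible expected number of faces of $Q$ grows like $n$ to the power
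\[\max\left\{1,\ \lfloor d/2\rfloor \log_{d-1}((d-1)q)\right\}+O(1/\log d),\]
where the error is uniform in $q$. In every dimension $d\geq 4$ the growth is linear for small $q$ and polynomially superlinear for large $q$. Linear growth ends at a value $q_d$ with $1/q_d=d-2\log d+O(1)$, and $q_d$ is always strictly larger than the percolation threshold $1/(d-1)$ of the $d$-regular tree.\\

\noindent
Keywords: random polytopes, simple polytopes, upper bound theorem, percolation
\end{abstract}

\maketitle

\section{Introduction}

One way to produce a random polytope is to start from a given polytope and discard some of its vertices. For a polytope $P$ and $p\in(0,1)$, let $\B(P,p)$ be the distribution of the convex hull of a random set of vertices of $P$, in which each vertex is kept with probability $p$ and deleted with probability $q=1-p$, independently of the others. When $P$ is a cube this is a model of random 0/1 polytopes, compare \cite{BaranyPor}. When $P$ is cut out by random hyperplanes tangent to the unit sphere it is the \emph{doubly random polytope}, proposed by Joswig and studied by Newman \cite{Newman}.

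Write $f(Q)$ for the \emph{complexity} of a polytope $Q$, its number of nonempty faces, and $f_{d-1}(Q)$ for its number of $(d-1)$-dimensional faces. In fixed dimension a simple $d$-polytope with $n$ vertices has complexity $O(n)$. For an arbitrary subset of its vertices, McMullen's upper bound theorem \cite{McMullen} gives only $O(n^{\lfloor d/2\rfloor})$. The purpose of the doubly random model is to obtain polytopes of low complexity that are neither simple nor simplicial, so the basic question is how much complexity random deletion can create. Newman's upper bound for doubly random polytopes is a consequence of the following statement about arbitrary simple polytopes, which he proves under a general position assumption called nondegeneracy.

\begin{theorem}[{\cite[Theorem 8]{Newman}}]\label{newman}
For every $d\geq 2$ there is a constant $C_d$ with the following property. If $P$ is a nondegenerate simple $d$-polytope with $m$ facets and $n$ vertices and $q<1/(8(d-1))$, then $Q\sim\B(P,p)$ satisfies
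\[\E f_{d-1}(Q)\leq m+nqp^d\left(1+\frac{C_dq}{1-8(d-1)q}\right).\]
\end{theorem}

The proof rests on the observation that the vertices cut off by a new facet form a connected subgraph of the graph of $P$. Newman points out that this is a percolation argument, and that something else is needed once the deleted vertices form large components.

Here we treat all values of $q$ and all simple polytopes. Linear complexity does break down, and for small $p$ the sample can be almost as complex as a cyclic polytope. However, the breakdown comes strictly later than percolation suggests. Convexity restricts the turns of a path that is cut off by a hyperplane, and the effective branching number of the graph drops from $d-1$ to about $(d-1)^{1-1/\lfloor d/2\rfloor}$. A construction by repeated vertex truncation shows that this number is correct up to an additive constant.

The complexity of random subsets has also been studied because it governs the running time of randomized incremental algorithms \cite{ClarksonShor}. Avis, Bremner, and Seidel \cite{ABS} and Bremner \cite{Bremner} give inputs whose intermediate convex hulls are much larger than the final one. In the other direction, Boissonnat, Devillers, Dutta, and Glisse \cite{BDDG} show that random subsets of $\epsilon$-nets have Delaunay triangulations of linear size. Our only hypothesis is simplicity, with no assumption on metric or general position.

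\section{Results}

In dimension at most three every polytope has linear complexity, so we assume $d\geq4$. Logarithms without a base are natural. Throughout we set
\[k=\lfloor d/2\rfloor,\qquad b=d-1,\qquad \mu=b^{1-1/k}.\]

\begin{definition}
Let $\Phi_d(n,q)$ be the supremum of $\E f(Q)$, for $Q\sim\B(P,1-q)$, over all simple $d$-polytopes $P$ with at most $n$ vertices. The \emph{sampling exponent} is
\[\alpha_d(q)=\limsup_{n\to\infty}\frac{\log\Phi_d(n,q)}{\log n}.\]
The \emph{linearity threshold} $q_d$ is the supremum of all $q_0$ such that $\Phi_d(n,q)=O(n)$ for each fixed $q<q_0$.
\end{definition}

Our main result determines both quantities up to small additive errors.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that for all $d\geq4$ and $q\in(0,1)$,
\[0\leq\alpha_d(q)-\max\left\{1,\ k\log_b(bq)\right\}\leq\frac{c}{\log d}
\qquad\text{and}\qquad
\mu\leq\frac1{q_d}\leq\mu+c.\]
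In particular $1/q_d=d-2\log d+O(1)$. Moreover $1/(d-1)<q_d<1$ for every $d\geq4$.
\end{theorem}

Theorem \ref{main} follows from two bounds that are explicit in each dimension. To state the upper bound, put
\begin{equation}\label{parameters}
\rho=\Bigg(\sum_{j=1}^b j^{k-1}\Bigg)^{1/k},\qquad \epsilon=(1-p^2)^{1/4},\qquad \lambda=(1-\epsilon)\rho+\epsilon b.
\end{equation}
Note that $\mu<\rho<\lambda<b$.

\begin{theorem}\label{upper}
Fix $d\geq4$ and $q\in(0,1)$. If $P$ is a simple $d$-polytope with $n$ vertices and $Q\sim\B(P,p)$, then
\[\E f(Q)=\begin{cases}O(n)&\text{if }\lambda q<1,\\[2pt]
O\big(n^{k+(k-1)\log_\lambda q}\log^d n\big)&\text{if }\lambda q\geq1.\end{cases}\]
The implied constants depend only on $d$ and $q$.
\end{theorem}

Thus the expected number of faces of every dimension is linear whenever $q\leq1/(d-1)$, and somewhat beyond. The lower bound has the same exponent with $\mu$ in place of $\lambda$, and it holds for the number of facets alone.

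\begin{theorem}\label{lower}
For every $d\geq4$ there are constants $c_d,C_d>0$ and simple $d$-polytopes $P_1,P_2,\dots$, where $P_h$ has $n=\Theta(b^h)$ vertices, such that for all $h$ and all $q\in(0,1)$ the sample $Q\sim\B(P_h,p)$ satisfies
\[\E f_{d-1}(Q)\geq c_d\,p^{d+1}q^{C_d}\,n^{k+(k-1)\log_\mu q}.\]
\end{theorem}

The exponent here equals $k\log_b(bq)$, and it exceeds $1$ exactly when $q>1/\mu$. Together the two theorems show that in each fixed dimension $\alpha_d(1-p)=\lfloor d/2\rfloor-\Theta(p)$ as $p\to0$. Since Theorem \ref{lower} is uniform in $q$, we may also take $p=1/\log n$. This gives samples that meet McMullen's bound up to logarithmic factors.

\begin{corollary}
For every $d\geq4$ there are simple $d$-polytopes with arbitrarily many vertices $n$ for which the sample with $p=1/\log n$ has $\Omega(n^{\lfloor d/2\rfloor}/\log^{d+1}n)$ facets in expectation.
\end{corollary}

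\section{Paths in caps}\label{sec:caps}

In this section and the next, $P$ is a simple $d$-polytope with $n$ vertices, so its graph is $d$-regular. Implied constants may depend on $d$ and $q$ but on nothing else.

A \emph{cap} is a nonempty set of the form $\{x\text{ a vertex of }P: s(x)>0\}$, where $s$ is an affine function. A cap is \emph{deleted} if all of its vertices are deleted. As observed in \cite[Claim 6]{Newman}, every cap induces a connected subgraph. Indeed, each of its vertices has an $s$-increasing path to the face on which $s$ is maximal, and the graph of that face is connected.

The goal of this section is to count the $k$-tuples of vertices that lie in a common deleted cap. We begin with the only geometric fact that we need beyond connectivity.

\begin{claim}\label{turns}
Let $(v,w)$ be a directed edge of $P$. The other neighbors of $v$ can be labeled $v_1,\dots,v_b$, and the other neighbors of $w$ can be labeled $w_1,\dots,w_b$, so that the following holds. If a cap contains $v_j,v,w,w_i$ with $i>j$, then it also contains $v_i$ or $w_j$.
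\end{claim}
\begin{proof}
Since $P$ is simple, the edge $vw$ lies in exactly $b$ two-dimensional faces, and these match the other neighbors of $v$ with the other neighbors of $w$. Let $v_i,v,w,w_i$ be consecutive on the $i$th face. If this face is not a triangle, then the diagonals $v_iw$ and $vw_i$ cross, so there is an equality of convex combinations
\[\alpha_iv_i+\beta_iw=\gamma_iv+\delta_iw_i\]
with positive coefficients. Setting $\kappa_i=\gamma_i/\beta_i$, we get for every affine function $s$ that
\begin{equation}\label{diagonals}
\delta_is(w_i)-\alpha_is(v_i)=\beta_i\big(s(w)-\kappa_is(v)\big).
\end{equation}
For a triangle we have $v_i=w_i$, and we set $\kappa_i=1$. Number the faces so that $\kappa_1\leq\dots\leq\kappa_b$.

Suppose that the cap of $s$ contains $v_j,v,w,w_i$ but neither $v_i$ nor $w_j$. Then faces $i$ and $j$ are not triangles. The left side of \eqref{diagonals} is positive for $i$ and negative for $j$. Therefore $\kappa_is(v)<s(w)<\kappa_js(v)$, and since $s(v)>0$ this forces $i<j$.
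\end{proof}

Fix such a labeling for every directed edge. We call a walk $v_j,v,w,w_i$ with $i>j$ a \emph{bad turn}. Its \emph{witnesses} are $v_i$, which is \emph{attached} at $v$, and $w_j$, which is attached at $w$. A bad turn inside a deleted cap forces a witness to be deleted as well, so we will count walks with a penalty for each bad turn.

The \emph{weight} of a non-backtracking walk is $\epsilon^\beta$, where $\beta$ is its number of bad turns and $\epsilon$ is as in \eqref{parameters}. Let $K_\ell(x,y)$ be the total weight of the non-backtracking walks of length $\ell$ from $x$ to $y$. We regard $K_\ell$ as a matrix. We write $\|\cdot\|_r$ for the $\ell^r$ norm of a vector and for the corresponding operator norm.

\begin{claim}\label{norm}
For $\ell\geq1$ and $k/(k-1)\leq r\leq k$ we have $\|K_\ell\|_r\leq d^4\lambda^\ell$.
\end{claim}
\begin{proof}
Let $T$ be the $b\times b$ matrix given by $(Tg)_j=g_1+\dots+g_j$. By H\"older's inequality $|(Tg)_j|^k\leq j^{k-1}\|g\|_k^k$, so $\|T\|_k\leq\rho$. Reversing the order of the rows and of the columns turns $T$ into its transpose, so by duality $\|T\|_{k/(k-1)}\leq\rho$ as well. By the Riesz--Thorin theorem, $\|T\|_r\leq\rho$ for every $r$ in between.

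The case $\ell=1$ of the claim holds because $\|K_1\|_r\leq d$. For $\ell\geq2$, call a non-backtracking walk $(u,v,w)$ a \emph{corner}. Let $M$ be the matrix indexed by corners whose entry in row $(u,v,w)$ and column $(v,w,x)$ is the weight of the walk $u,v,w,x$, and whose other entries are zero. Then $K_\ell=AM^{\ell-2}B$, where $A$ and $B$ are the $0/1$ matrices that record the first and the last vertex of a corner. Their row and column sums are at most $d^2$, so their norms are at most $d^2$.

Group the rows of $M$ by their last directed edge and the columns by their first directed edge. This makes $M$ block diagonal. The block of $(v,w)$ has rows $(v_j,v,w)$ and columns $(v,w,w_i)$, with entry $1$ for $i\leq j$ and $\epsilon$ for $i>j$. It therefore equals $(1-\epsilon)T+\epsilon J$, where $J$ is the all-ones matrix. Since $\|J\|_r=b$, we obtain $\|M\|_r\leq\lambda$.
\end{proof}

The restriction on $r$ matters, since $\|T\|_1=\|T\|_\infty=b$. In the next proof, trees with at most $k$ leaves give rise only to exponents that Claim \ref{norm} covers.

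\begin{lemma}\label{smallcaps}
Let $Y_t$ be the number of $k$-tuples of vertices, with repetition allowed, that lie in a common deleted cap with at most $t$ vertices. Then
\[\E Y_t=O\Bigg(n\sum_{\ell=0}^{t-1}(\ell+1)^{2k-3}(\lambda q)^\ell\Bigg).\]
\end{lemma}
\begin{proof}
Constant tuples contribute at most $n$. For any other tuple counted by $Y_t$, choose a deleted cap $C$ with $|C|\leq t$ that contains it. Then choose a tree $S$ in the graph induced on $C$ that contains the tuple and has as few vertices as possible.

The \emph{nodes} of $S$ are the members of the tuple and the vertices of degree at least three in $S$. Every leaf belongs to the tuple. Hence there are at most $k$ leaves and at most $2k-2$ nodes, and the nodes divide $S$ into at most $2k-3$ paths, which we call \emph{segments}. Root $S$ at a leaf and direct the segments away from the root. Let $\ell<t$ be the number of edges of $S$, and let $\beta(S)$ be the total number of bad turns within its segments. A rooted tree with marked nodes can be chosen for only $O(1)$ tuples. It therefore suffices to sum, over all such trees, the probability of being chosen.

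We first bound this probability. Call a bad turn in a segment \emph{central} if its two middle vertices are at distance at least three from both ends of the segment. Each segment has at most four bad turns that are not central. By Claim \ref{turns}, a central bad turn has a witness $y\in C$, attached at one of its middle vertices $x$. The edge $xy$ is not in $S$. We claim that
\begin{equation}\label{admissible}
y\notin S,\quad\text{and every neighbor of $y$ that lies in $S$ is within distance $2$ of $x$ along $S$.}
\end{equation}
If $y\in S$, add the edge $xy$ and remove the vertex that follows $x$ on the path in $S$ from $x$ to $y$. If $y\notin S$ has a neighbor $z\in S$ at distance at least three from $x$, add the path $x,y,z$ and remove the two vertices that follow $x$ on the path in $S$ from $x$ to $z$. By centrality the removed vertices are not nodes. In both cases we obtain a smaller tree in $C$ that contains the tuple, which proves \eqref{admissible}.

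Call a witness of a central bad turn \emph{admissible} if it satisfies \eqref{admissible}. This property does not depend on the sample or on $C$. Two central bad turns can share an admissible witness only if they lie in the same segment and their positions differ by at most three. By taking the most common position modulo $4$ in each segment, we find at least a quarter of the central bad turns whose sets of admissible witnesses are pairwise disjoint. These sets avoid $S$ and have at most two elements each. For $S$ to be chosen, all of its vertices must be deleted and each of these sets must contain a deleted vertex. So $S$ is chosen with probability at most
\begin{equation}\label{treeprob}
q^{\ell+1}(1-p^2)^{(\beta(S)-8k)/4}=O\big(q^\ell\epsilon^{\beta(S)}\big).
\end{equation}

Next we sum the weights $\epsilon^{\beta(S)}$. For given $\ell$ there are $O((\ell+1)^{2k-3})$ choices for the abstract rooted tree of nodes together with the lengths of the segments. Fix one of them. For a node $z$ other than the root, let $\ell_z$ be the length of the segment that ends at $z$, and let $j(z)$ be the number of leaves in the subtree rooted at $z$. Since the root is itself a leaf, $1\leq j(z)\leq k-1$. Define functions $g_y$ on the vertices of $P$ recursively by the pointwise product
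\[g_y=\prod_{z\text{ a child of }y}K_{\ell_z}g_z,\]
so that $g_y\equiv1$ if $y$ has no children. The sum of $\epsilon^{\beta(S)}$ over the trees of the fixed shape is at most $\|g_{\mathrm{root}}\|_1$.

We show by induction that every node $y$ other than the root satisfies
\[\|g_y\|_{k/j(y)}\leq n^{j(y)/k}\prod_{z\text{ a proper descendant of }y}d^4\lambda^{\ell_z}.\]
For a leaf this says $\|1\|_k\leq n^{1/k}$. Otherwise $j(y)$ is the sum of $j(z)$ over the children $z$ of $y$, and H\"older's inequality gives
\[\|g_y\|_{k/j(y)}\leq\prod_z\|K_{\ell_z}g_z\|_{k/j(z)}.\]
Each exponent $k/j(z)$ lies between $k/(k-1)$ and $k$, so Claim \ref{norm} completes the induction. The root has a single child $z$, and thus
\[\|g_{\mathrm{root}}\|_1\leq n^{1-j(z)/k}\,\|K_{\ell_z}g_z\|_{k/j(z)}=O(n\lambda^\ell).\]
Together with \eqref{treeprob} this proves the lemma.
\end{proof}

\section{Complexity of the sample}\label{sec:upper}

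To pass from caps to faces without assuming general position, we triangulate. Fix a linear order on the vertices of $P$. For a set $X$ of vertices, let $\Delta(X)$ be the \emph{pulling triangulation} of the boundary of $\conv X$. In it, each proper face is triangulated recursively by coning its first vertex over the triangulations of those of its faces that do not contain this vertex. We use the following standard facts, see \cite{LeeSantos} and \cite[Lecture 8]{Ziegler}.
\begin{enumerate}
\item The triangulation of a face depends only on that face. Every simplex contains the first vertex of the smallest face of $\conv X$ that contains it.
\item The complex $\Delta(X)$ is isomorphic to the boundary complex of a simplicial polytope of dimension at most $d$. By the Dehn--Sommerville equations, its total number of nonempty simplices is at most a constant depending on $d$ times the number of those with at most $k$ vertices. In particular it is $O(|X|^k)$.
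\end{enumerate}

From now on $X$ is the set of kept vertices, so $Q=\conv X$. For a face $F$ of $P$, possibly $P$ itself, let $n_F$ be its number of vertices, and let $Q_F=Q\cap F=\conv(X\cap F)$. Each vertex of $P$ lies in $2^d$ faces, so $\sum_Fn_F=2^dn$.

Lemma \ref{smallcaps} will account for small caps. For large caps we use the resampling method of Clarkson and Shor \cite{ClarksonShor}.

\begin{claim}\label{largecaps}
Let $F$ be a face of $P$ of dimension $e\geq1$, and let $t\geq1$ be an integer. If $\dim Q_F=e$, let $Z_{F,t}$ be the number of $(e-1)$-simplices of $\Delta(X\cap F)$ whose hyperplane in $\aff F$ has more than $t$ vertices of $F$ strictly on the side opposite to $Q_F$. Otherwise let $Z_{F,t}=0$. Then
\[\E Z_{F,t}=O\big(t^dq^tn_F^k\big).\]
\end{claim}
\begin{proof}
A \emph{configuration} consists of affinely independent vertices $x_1<\dots<x_e$ of $F$ together with one open side of their hyperplane in $\aff F$. Let $H_i=\aff\{x_i,\dots,x_e\}$. A vertex $z$ of $F$ \emph{conflicts} with the configuration if one of the following holds:
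\begin{itemize}
\item $z$ lies on the chosen open side;
\item for some $i$, the vertex $z$ lies in $H_i$ and precedes $x_i$ in the order;
\item for some $i<e$, the vertex $z$ lies in $H_i$ and $H_{i+1}$ strictly separates it from $x_i$.
\end{itemize}
None of $x_1,\dots,x_e$ conflicts with the configuration. Call the configuration \emph{active} if $x_1,\dots,x_e$ are kept and every conflicting vertex is deleted. Equivalently, $Q_F$ avoids the chosen side, and each $H_i$ is the affine hull of a face of $Q_F$ whose first vertex is $x_i$.

If $\dim Q_F=e$, the active configurations are therefore exactly the $(e-1)$-simplices of $\Delta(X\cap F)$, each with its outer side. If $\dim Q_F=e-1$, an active configuration is determined by its side and by the possibly empty simplex $\{x_2,\dots,x_e\}$ of $\Delta(X\cap F)$. If $\dim Q_F<e-1$ there are none. In all cases there are $O(n_F^k)$ active configurations.

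Let $N(\omega)$ be the number of vertices that conflict with the configuration $\omega$. Put $p'=p/(t+1)$ and $q'=1-p'$, so that $q\leq q'$ and $(q')^t\geq1/3$. Then
\[\E Z_{F,t}\leq\sum_{\omega:\,N(\omega)>t}p^eq^{N(\omega)}\leq3(t+1)^eq^t\sum_\omega(p')^e(q')^{N(\omega)}.\]
The last sum is the expected number of active configurations when vertices are kept with probability $p'$, and so it is $O(n_F^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Every proper face of $Q$ contains a simplex of $\Delta(X)$ of the same dimension. By fact (2) it is therefore enough to count the nonempty simplices $\sigma$ of $\Delta(X)$ with at most $k$ vertices. For such a simplex, let $F$ be the smallest face of $P$ that contains it and $G$ the smallest face of $Q$ that contains it. Then $G$ is a face of $Q_F$. Write $e=\dim F$. We distinguish three types of simplices.

\emph{Type 1: $\dim Q_F<e$.} Here $e\geq1$, and $X\cap F$ lies in a hyperplane of $\aff F$ spanned by vertices of $F$. There are at most $n_F^d$ such hyperplanes. Every vertex of $F$ on a given hyperplane has a neighbor in $F$ off the hyperplane, so at least $n_F/(d+1)$ vertices of $F$ are off it, and all of these are deleted. The expected number of simplices of this type is thus at most
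\[\sum_Fn_F^{k+d}q^{n_F/(d+1)}=O(n),\]
because the summands are bounded and $P$ has at most $2^dn$ nonempty faces.

\emph{Type 2: $\dim Q_F=e$ and $G\neq Q_F$.} By fact (1), $\sigma$ lies in an $(e-1)$-simplex $\sigma^*$ of $\Delta(X\cap F)$. Let $s$ be a nonzero affine function on $\aff F$ that vanishes on $\sigma^*$ and is nonpositive on $Q_F$. Let $C$ be the set of vertices of $F$ at which $s>0$. This set is nonempty, since otherwise $\sigma$ would lie in a proper face of $F$.

The set $C$ is a deleted cap of $P$. To see this, extend $s$ to $\R^d$ and subtract a large multiple of an affine function that vanishes on $F$ and is positive at all other vertices. Moreover, no vertex of $\sigma$ maximizes $s$ on $F$, so each has a neighbor in $C$. Choosing such neighbors, with repetition if necessary, gives a $k$-tuple in $C$ from which $\sigma$ can be recovered in at most $d^k$ ways. If $|C|\leq t$ this tuple is counted by $Y_t$, and otherwise $\sigma^*$ is counted by $Z_{F,t}$. Hence for every $t\geq1$ the number of simplices of this type is at most
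\[d^kY_t+2^d\sum_FZ_{F,t}.\]

\emph{Type 3: $\dim Q_F=e$ and $G=Q_F$.} By fact (1), $\sigma$ contains the first vertex of $Q_F$. Unless $\sigma$ is a single vertex, it is determined by $F$ and by the simplex obtained by removing this vertex. Given the smaller simplex there are at most $2^d$ choices for $F$. So for $j\geq2$, the number of simplices of this type with $j$ vertices is at most $2^d$ times the number of all simplices with $j-1$ vertices. By induction on $j$, the total number of simplices with at most $k$ vertices is at most a constant times the sum of $n$ and the numbers of simplices of Types 1 and 2.

Since $\sum_Fn_F^k\leq2^dn^k$, Lemma \ref{smallcaps} and Claim \ref{largecaps} now give, uniformly in $t\geq1$,
\[\E f(Q)=O\Bigg(n\sum_{\ell=0}^{t-1}(\ell+1)^{2k-3}(\lambda q)^\ell+t^dq^tn^k\Bigg).\]
If $\lambda q<1$, let $t\to\infty$. If $\lambda q\geq1$, the right side is $O\big(t^dq^t(n\lambda^t+n^k)\big)$, and we take $t=\lceil(k-1)\log_\lambda n\rceil$.
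\end{proof}

\section{Simple polytopes with complex samples}\label{sec:lower}

To prove Theorem \ref{lower} we build a simple polytope whose vertices, apart from a bounded number, form $k$ complete $b$-ary trees. Any $k$ leaves, one from each tree, will span a face once their ancestors and a bounded set of further vertices are deleted.

The construction has two steps. We first build a single tree in which one real parameter $\tau$ selects the exposed leaf. We then place $k$ copies so that their parameters can be set independently. Geometric realizations of the root-to-leaf paths of a tree were used for a different purpose by Pach, Tardos, and T\'oth \cite{PTT}. The recursion in Lemma \ref{tree} is a weighted form of the fully subtractive algorithm for continued fractions \cite{Schweiger}.

Let $\mathcal A$ be the two-dimensional space of affine functions of $\tau$.

\begin{claim}\label{envelope}
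\leavevmode
\begin{enumerate}
\item[(i)] Let $g_1,\dots,g_b\in\mathcal A$ be pairwise non-proportional and positive on a nonempty open interval $I$. There are $a_1,\dots,a_b>0$ such that each $a_ig_i$ is strictly smaller than all the others at some point of $I$.
\item[(ii)] If each member of a finite family in $\mathcal A$ is strictly smaller than all the others somewhere, then no three members are collinear in $\mathcal A$. In particular no three agree at any value of $\tau$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), fix $\tau_0\in I$ and rescale so that $g_i(\tau)=1+m_i(\tau-\tau_0)$. The slopes $m_i$ are distinct. With $a_i=1+\delta m_i^2$ we have
\[a_ig_i(\tau_0-2\delta m_j)=1+\delta\big((m_i-m_j)^2-m_j^2\big)+O(\delta^2),\]
which for small $\delta>0$ is minimized only by $i=j$. For (ii), the middle one of three collinear functions is a convex combination of the other two, so it is never strictly the smallest. The functions with a prescribed value at a given $\tau$ form a line in $\mathcal A$.
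\end{proof}

To \emph{truncate} a vertex of a simple polyhedron is to cut it off by a hyperplane that meets each of its $d$ edges close to it. The result is again simple. We write $\one$ for an all-ones vector and $\mathbf e_i$ for the standard basis vectors. Define a linear map $\Lambda:\R^d\to\mathcal A$ by
\[\Lambda(\mathbf e_i)=1+i\tau\quad\text{for }1\leq i\leq b,\qquad\Lambda(\one)=0.\]

\begin{lemma}\label{tree}
For every $h\geq0$ there is a simple polyhedron $O_h$, obtained from the orthant $\R^d_{\geq0}$ by a sequence of vertex truncations, whose vertices can be identified with the nodes of the complete $b$-ary tree of height $h$ so that the following holds. For each leaf $u$ there is a nonempty open interval $I_u\subseteq(0,1/d)$ on which $\Lambda(u)<\Lambda(x)$ for every vertex $x$ other than $u$ and its ancestors.
\end{lemma}
\begin{proof}
We use induction on $h$ and maintain one more condition. At each leaf $u$, the edge directions can be listed as $z_0,z_1,\dots,z_b$ so that the functions $g_i=\Lambda(z_i)$, $1\leq i\leq b$, are pairwise non-proportional and positive on $I_u$. For $h=0$ take the orthant, with the origin as its only leaf and the interval $(0,1/d)$.

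Suppose that $O_h$ is given. After shrinking the intervals we may assume that all the strict inequalities hold on their closures. For each leaf $u$ choose $a_1,\dots,a_b$ by Claim \ref{envelope}(i), and truncate $u$ by the hyperplane through
\[u+\delta z_0,\qquad u_i=u+\delta a_iz_i\quad(1\leq i\leq b),\]
where $\delta>0$ is small. The vertex $u+\delta z_0$ takes the place of $u$ in the tree, and $u_1,\dots,u_b$ are its children. Let $I_{u_i}\subseteq I_u$ be a nonempty open interval on which $a_ig_i<a_jg_j$ for all $j\neq i$.

On $I_{u_i}$ we have $\Lambda(u_i)<\Lambda(u_j)$ for every sibling $u_j$. Every remaining vertex that is not an ancestor of $u_i$ is within distance $O(\delta)$ of a vertex $x\neq u$ of $O_h$ that is not an ancestor of $u$. Since $\Lambda(u)<\Lambda(x)$ on the closure of $I_u$, the required inequalities hold when $\delta$ is small enough.

It remains to check the extra condition. One edge at $u_i$ leads to its parent, and we list its direction first. The other edge directions are $z_i$ and $a_jz_j-a_iz_i$ for $j\neq i$. Their images $g_i$ and $a_jg_j-a_ig_i$ are positive on $I_{u_i}$. The function $g_i$ is not proportional to any of the differences, because it is not proportional to any $g_j$ with $j\neq i$. No two of the differences are proportional, by Claim \ref{envelope}(ii).
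\end{proof}

Now we prepare places for $k$ trees. Let $m=d+1-k$, so that $k<m<d$. Write $\Lambda(x)=\Lambda_0(x)+\Lambda_1(x)\tau$, and for $1\leq i\leq k$ define $\Pi_i:\R^d\to\R^m$ by
\[\Pi_i(x)=\Lambda_0(x)\one+\Lambda_1(x)\mathbf e_i.\]
Then $\Pi_i(\one)=0$, and every $\theta\in\R^m$ with coordinate sum $1$ satisfies
\begin{equation}\label{decouple}
\langle\theta,\Pi_i(x)\rangle=\Lambda(x)(\theta_i).
\end{equation}
The right side depends on $\theta$ only through $\theta_i$, which will be the parameter of the $i$th tree.

For affinely independent points $w_1,\dots,w_k,y_1,\dots,y_m\in\R^d$, consider the affine map that sends a point to its barycentric coordinates at $y_1,\dots,y_m$. We denote its linear part by $\pi:\R^d\to\R^m$.

\begin{lemma}\label{base}
For every $\zeta>0$ there is a simple $d$-polytope $R$ with at most $d(d+1)$ facets and with affinely independent vertices $w_1,\dots,w_k,y_1,\dots,y_m$ such that the following holds. For each $i$ the cone of $R$ at $w_i$ is $w_i+A_i\R^d_{\geq0}$, where $A_i$ is an invertible linear map with $\|\pi A_i-\Pi_i\|_2<\zeta$.
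\end{lemma}
\begin{proof}
Start with any simplex with vertices $w_1,\dots,w_k,y_1,\dots,y_m$. At each of these points we construct a simplicial cone that contains the other $d$ points in its interior.

Fix $i$. Since $m\leq d-1$, there is a surjective linear map $\Pi_i'$ with $\Pi_i'(\one)=0$ and $\|\Pi_i'-\Pi_i\|_2<\zeta$. Pick $j\neq i$ and put $z=w_j-w_i$. The map $\pi$ is also surjective and $\pi(z)=0$, so there is an invertible linear map $A$ with $\pi A=\Pi_i'$ and $A\one=z$. In particular $z$ is in the interior of $A\R^d_{\geq0}$.

Let $\varphi$ be the linear functional with $\varphi(v-w_i)=1$ for each of the other $d$ vertices $v$ of the simplex. For $\delta>0$ put
\[B(x)=x-(1-\delta)\varphi(x)z.\]
Then $B$ is invertible, $\pi B=\pi$, and $B^{-1}(v-w_i)=v-w_i+(1/\delta-1)z$. For small $\delta$ these vectors all lie in the interior of $A\R^d_{\geq0}$. Thus $A_i=BA$ gives a suitable cone at $w_i$, with $\pi A_i=\Pi_i'$.

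At each $y_l$ take the cone of the simplex and tilt its facets slightly outward. Before tilting, the cones at $y_1$ and $y_2$ intersect in the simplex, so after a slight tilt their intersection is still bounded. The intersection of all $d+1$ cones is therefore a polytope $R$, and each apex is a vertex of $R$ with the prescribed cone. Finally, translate the $d(d+1)$ bounding hyperplanes by small generic amounts. This makes $R$ simple and leaves the maps $A_i$ unchanged. The apexes, and hence $\pi$, move arbitrarily little, so all the required conditions persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $h\geq1$, and choose $\tau_u\in I_u$ for every leaf $u$ of $O_h$. Choose $\gamma>0$ so small that
\begin{enumerate}
\item[(a)] $\Lambda(x)(\tau_u)-\Lambda(u)(\tau_u)>\gamma$ for every leaf $u$ and every vertex $x$ other than $u$ and its ancestors;
\item[(b)] for every $\tau\in[0,1]$ and every leaf $u$, at most one other leaf $x$ has $|\Lambda(x)(\tau)-\Lambda(u)(\tau)|\leq\gamma$.
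\end{enumerate}
Condition (a) can be met by Lemma \ref{tree}. Condition (b) can be met by compactness, since by Claim \ref{envelope}(ii) no three of the functions $\Lambda(u)$, with $u$ a leaf, agree at any point.

Take $R$ from Lemma \ref{base}, and for $\eta>0$ let
\[P_h=R\cap\bigcap_{i=1}^k\big(w_i+\eta A_iO_h\big).\]
The polyhedron $O_h$ differs from the orthant only in a bounded set. So for small $\eta$ the polytope $P_h$ is simple, and its vertices are the vertices of $R$ other than $w_1,\dots,w_k$, together with the points $x^{(i)}=w_i+\eta A_ix$ for the vertices $x$ of $O_h$. The number of vertices of $R$ is at most some constant $C_d$. The number $n$ of vertices of $P_h$ therefore satisfies $b^h\leq n=O(b^h)$, with a constant depending only on $d$.

Let $u_1,\dots,u_k$ be leaves, and let $\theta\in\R^m$ be nonnegative with coordinate sum $1$. For small $\eta$ there is a unique affine function $s$ with
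\begin{equation}\label{support}
s\big(u_i^{(i)}\big)=0\quad(1\leq i\leq k),\qquad s(y_l)=-\theta_l\quad(1\leq l\leq m).
\end{equation}
As $\eta\to0$, the linear part of $s$ tends to $-\langle\theta,\pi(\cdot)\rangle$, uniformly in $\theta$ and in the leaves. Hence $s(x^{(i)})/\eta$ tends to $\langle\theta,\pi A_i(u_i-x)\rangle$. By \eqref{decouple}, we can choose first $\zeta$ and then $\eta$ so small that
\begin{equation}\label{estimate}
\left|\frac{s(x^{(i)})}{\eta}-\Big(\Lambda(u_i)(\theta_i)-\Lambda(x)(\theta_i)\Big)\right|<\gamma
\end{equation}
for all leaves $u_1,\dots,u_k$, all such $\theta$, all $i$, and all vertices $x$ of $O_h$. This fixes $P_h$, independently of $q$.

Now sample $Q\sim\B(P_h,p)$. Let $\mathcal E$ be the event that $y_1,\dots,y_m$ are kept and all other vertices outside the trees are deleted. It has probability at least $p^mq^{C_d}$. Call a leaf \emph{live} if it is kept and its $h$ ancestors are deleted, and let $L_i$ be the number of live leaves in the $i$th tree. Then $\E L_i=p(bq)^h$, and $L_1,\dots,L_k$ and $\mathcal E$ are independent.

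Suppose that $\mathcal E$ holds and that $u_1^{(1)},\dots,u_k^{(k)}$ are live. Then $Q$ is $d$-dimensional. Set $\theta_i=\tau_{u_i}$ for $i\leq k$. Since $\tau_{u_i}<1/d$ and $m>k$, we can choose the remaining coordinates positive so that the sum is $1$. By (a) and \eqref{estimate}, the function $s$ of \eqref{support} is negative at every kept vertex except for these $k$ leaves. They therefore span a face of $Q$, and so they lie in a common facet.

Conversely, consider any facet of $Q$ that contains these $k$ leaves, and let $s$ be a nonzero affine function that vanishes on it and is nonpositive on $Q$. The values $s(y_l)$ are nonpositive and not all zero, so after scaling $s$ has the form \eqref{support}. By (b) and \eqref{estimate}, the facet contains at most two leaves of each tree. It thus contains at most $2^k$ of the $L_1\cdots L_k$ tuples of live leaves.

It follows that $f_{d-1}(Q)\geq2^{-k}L_1\cdots L_k$ on $\mathcal E$, and therefore
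\[\E f_{d-1}(Q)\geq2^{-k}p^{d+1}q^{C_d}\,b^{kh}q^{kh}.\]
Finally $b^{kh}=\Omega(n^k)$, and $q^{kh}\geq n^{k\log_bq}=n^{(k-1)\log_\mu q}$ because $h\leq\log_bn$.
\end{proof}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem \ref{main}]
In this proof all implied constants are absolute. Since $b\leq2k\leq2^k$, we have $b/2\leq\mu\leq b$. Also
\[\mu=be^{-(\log b)/k}=d-2\log d+O(1).\]
Comparing the sum in \eqref{parameters} with an integral gives $\rho^k\leq b^{k-1}+b^k/k\leq3\mu^k$, so $\rho-\mu\leq(3^{1/k}-1)\mu=O(1)$. As $\epsilon\leq(2q)^{1/4}$, it follows that
\begin{equation}\label{gap}
\lambda-\mu\leq(\rho-\mu)+\epsilon(b-\mu)=O\big(1+q^{1/4}\log d\big).
\end{equation}

Theorem \ref{lower} shows that $q_d\leq1/\mu<1$. For $q\leq1/\mu$ the right side of \eqref{gap} is at most an absolute constant $c$. Hence every $q<1/(\mu+c)$ satisfies $\lambda q<1$, and Theorem \ref{upper} gives $q_d\geq1/(\mu+c)$. Moreover $\lambda q$ is a continuous increasing function of $q$ that is less than $1$ at $q=1/b$, so $q_d>1/b$.

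For the exponent, put $L=\log(1/q)$. Theorems \ref{upper} and \ref{lower}, together with the trivial bound $\E f(Q)\geq pn$, give
\[\max\left\{1,\ k-\frac{(k-1)L}{\log\mu}\right\}\leq\alpha_d(q)\leq\max\left\{1,\ k-\frac{(k-1)L}{\log\lambda}\right\}.\]
The left side equals $\max\{1,k\log_b(bq)\}$. If $L\geq\log\lambda$, both sides equal $1$. Otherwise $L<\log d$, and by \eqref{gap} the two sides differ by at most
\[\frac{kL(\lambda-\mu)}{\mu\log^2\mu}=O\left(\frac{L+Le^{-L/4}\log d}{\log^2d}\right)=O\left(\frac1{\log d}\right).\qedhere\]
\end{proof}

\section{Concluding remarks}

The results separate two transitions. For $q<1/(d-1)$, site percolation on any $d$-regular graph is subcritical, and the deleted components have logarithmic size. For $q>1/(d-1)$ this can fail. The trees of Section \ref{sec:lower} are subgraphs of the graph of $P_h$, and the deleted component of a root has expected size at least $q(bq)^h$, which is a power of $n$. Nevertheless, for $1/(d-1)<q<q_d$ the sample has linear expected complexity for every simple polytope. Large deleted components are therefore not enough to create many faces.

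The polytopes $P_h$ are far from round, and we have not required them to be nondegenerate in the sense of Theorem \ref{newman}. They do not conflict with Newman's expectation that doubly random polytopes have linear complexity for every fixed $p$. They do show that this property cannot follow from simplicity alone.

We have not determined $\alpha_d$ or $q_d$ exactly in any fixed dimension. For $d=4$, for example, our bounds give $0.34<q_4\leq1/\sqrt3$. Part of the gap comes from the crude choice of $\epsilon$. The rest, between $\mu$ and $\rho$, arises because Claim \ref{norm} allows paths in caps to merge as well as to branch, while our construction uses only branching.

\begin{question}
Is $\alpha_d(q)=\max\{1,\lfloor d/2\rfloor\log_{d-1}((d-1)q)\}$ for all $d\geq4$ and all $q\in(0,1)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABS}
D.~Avis, D.~Bremner, and R.~Seidel, \emph{How good are convex hull algorithms?}, Comput. Geom. \textbf{7} (1997), 265--301.

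\bibitem{BaranyPor}
I.~B\'ar\'any and A.~P\'or, \emph{On 0-1 polytopes with many facets}, Adv. Math. \textbf{161} (2001), 209--228.

\bibitem{BDDG}
J.-D.~Boissonnat, O.~Devillers, K.~Dutta, and M.~Glisse, \emph{Randomized incremental construction of Delaunay triangulations of nice point sets}, 27th Annual European Symposium on Algorithms, LIPIcs, vol.~144, 2019, 22:1--22:13.

\bibitem{Bremner}
D.~Bremner, \emph{Incremental convex hull algorithms are not output sensitive}, Discrete Comput. Geom. \textbf{21} (1999), 57--68.

\bibitem{ClarksonShor}
K.~L.~Clarkson and P.~W.~Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem{LeeSantos}
C.~W.~Lee and F.~Santos, \emph{Subdivisions and triangulations of polytopes}, Handbook of Discrete and Computational Geometry, 3rd ed., CRC Press, 2017.

\bibitem{McMullen}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

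\bibitem{Newman}
A.~Newman, \emph{Doubly random polytopes}, arXiv:2006.07000.

\bibitem{PTT}
J.~Pach, G.~Tardos, and G.~T\'oth, \emph{Indecomposable coverings}, Canad. Math. Bull. \textbf{52} (2009), 451--463.

\bibitem{Schweiger}
F.~Schweiger, \emph{Multidimensional continued fractions}, Oxford University Press, 2000.

\bibitem{Ziegler}
G.~M.~Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, 1995.

\end{thebibliography}

\end{document}
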